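\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bB}{\mathbf B}
\newcommand{\red}{/\!\!/\!\!/}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Semistable framed $G$--Higgs bundles]{Moduli spaces of semistable framed $G$--Higgs bundles, symplectic singularities and spherical subgroups}
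\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a compact connected Riemann surface of genus $g\geq 1$, a connected complex reductive group $G$, a nonzero effective divisor $D$ and any Zariski closed subgroup $H\subset G(\mathcal O_D)$. We construct a quasi-projective moduli scheme of semistable $H$--framed $G$--Higgs bundles. We prove that it is integral and normal, that it has symplectic singularities, and that forgetting the framing is a Poisson morphism. This extends a theorem of Biswas, Logares and Pe\'on-Nieto beyond the stable locus. In genus zero the scheme can be non-reduced. For $g\geq2$ and $D$ reduced, the number of independent Hitchin Hamiltonians is shown to be half the dimension minus the complexity of $G(\mathcal O_D)/H$. Thus the framed Hitchin system is completely integrable exactly when $H$ is spherical.
\end{abstract}

\maketitle
\tableofcontents

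\section{Introduction}

The moduli space of stable Higgs bundles on a compact Riemann surface is holomorphically symplectic and carries a completely integrable system \cite{Hi}. Once the Higgs field is allowed poles along an effective divisor $D$, only a Poisson structure survives \cite{Bo,Ma}. A symplectic structure can be recovered by rigidifying the bundle along $D$.

Let $X$ have genus $g\geq 1$ and let $G$ be a connected complex reductive group. For a reduced divisor $D$, Biswas, Logares and Pe\'on-Nieto choose closed subgroups $H_x\subsetneq G$, $x\in D$. They frame a principal $G$--bundle $E$ by points of $E_x/H_x$, and ask that the residues of the Higgs field annihilate the corresponding subalgebras. Generalizing \cite{BLP1}, they prove that the moduli space $\M_{FH}(G)$ of \emph{stable} framed $G$--Higgs bundles is symplectic, and that forgetting the framing is Poisson \cite[Theorems 5.4 and 5.5]{BLP2}. They also observe that for trivial $H_x$ the Hitchin map has too few components to be an integrable system.

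The stable locus is an orbifold. At a strictly semistable point the moduli space is instead modelled on a Hamiltonian reduction by a reductive group, and such reductions can be reducible or non-reduced. We show that in positive genus this never happens, whatever the framing.

We allow any effective divisor $D\neq0$ and any closed subgroup $H$ of $G_D:=G(\mathcal O_D)$. The setting of \cite{BLP2} is that of $D$ reduced and $H=\prod H_x$. In Section \ref{s:def} we construct a quasi-projective moduli scheme $\M$ of semistable framed $G$--Higgs bundles of fixed topological type, which contains the stable moduli space $\M^s$ as an open subset. For reductive $H$ we can use the semistability of \cite{BLP2}. For other $H$ it is refined by means of a parabolic subgroup containing $H$.

Recall that a normal variety has \emph{symplectic singularities} if its smooth locus has a symplectic form which extends to a regular two-form on a resolution \cite{Be}. Our results are these.
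\begin{enumerate}
\item \textit{For $g\geq1$ and all $G$, $D$, $H$, the scheme $\M$ is integral and normal, and has symplectic singularities. Its symplectic form extends that of \cite{BLP2}, and the forgetful morphism is Poisson on all of $\M$.} (See Theorem \ref{main}.)

\item \textit{For $g\geq 1$, normality and symplectic singularities hold for the good moduli space of any open substack of framed $G$--Higgs bundles, and hence for any notion of stability that yields one.} (See Theorem \ref{main}.)

\item \textit{For $g=0$ the scheme $\M$ can be non-reduced, even when $D$ is reduced and all $H_x$ are reductive.} (See Proposition \ref{zero}.)

\item \textit{For $g\geq2$ and $D$ reduced, the image of the Hitchin map has dimension $\frac12\dim\M-c$, where $c$ is the complexity of $G_D/H$. The Hitchin system is always superintegrable, and it is completely integrable if and only if $H$ is spherical.} (See Theorem \ref{hitchin}.)
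\end{enumerate}

The closest earlier results on singularities concern Higgs bundles without poles. They are due to Tirelli \cite{Ti} for vector bundles, and to Herbig, Schwarz and Seaton \cite{HSS} for principal bundles in genus at least two; see also \cite{Nam}. The proof in \cite{HSS} uses two or more copies of the adjoint representation in the local model. In genus one only one copy is guaranteed, and we are led to a generalization of the almost commuting scheme of Gan and Ginzburg \cite{GG}; Losev \cite{Lo2} treats a related scheme. Complete integrability is known for parabolic, and more generally parahoric, level structures \cite{BKV}; see \cite{KZ,LL} for related work. We know of no earlier result of type (1) or (4) for general $H$.

Section \ref{s:def} contains the definitions and the construction of $\M$. Section \ref{s:local} identifies its local models, which are studied in Section \ref{s:linear}. Section \ref{s:main} proves (1)--(3), and Section \ref{s:hitchin} treats the Hitchin system.

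\section{Framed $G$--Higgs bundles and semistability}\label{s:def}

All stacks and all zero fibres of moment maps carry their natural, possibly non-reduced, structure. We fix a topological type of $G$--bundles, and a nondegenerate invariant symmetric form $\sigma$ on $\g=\mathrm{Lie}(G)$.

\subsection{Framings along an effective divisor}

Let $n$ be the number of points in the support of $D$. Then $G_D=G^n\ltimes R_u(G_D)$, and we embed $G$ diagonally in $G^n$. Put
$$
Y=G_D/H,\qquad \z=Z(\g)\cap\h .
$$
The sections of a $G$--bundle $E$ over $D$ form a $G_D$--torsor $E_D$. A \emph{framing} is a point $\phi\in E_D/H$. The tangent space $T_\phi$ of $E_D/H$ at $\phi$ is a quotient of $H^0(\ad(E)|_D)$. The form $\sigma$ and the sum of residues identify the dual of the latter space with $H^0(\ad(E)\otimes K_X(D)|_D)$.

A \emph{framed $G$--Higgs bundle} is a triple $(E,\phi,\theta)$, where $\theta$ is a section of $\ad(E)\otimes K_X(D)$ whose polar part $\theta|_D$ lies in the subspace $T_\phi^*$. We write $\bB$, $\bM$ and $\bN$ for the stacks of all $(E,\phi)$, all $(E,\phi,\theta)$ and all $D$--twisted pairs $(E,\theta)$, respectively. The stack $\bB$ is smooth and irreducible, and
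$$
\dim\bB=(g-1)\dim G+\dim Y .
$$

A torus of automorphisms of $E$ acts on all fibres through one conjugacy class of subtori of $G$, so it reduces $E$ to the centralizer of such a subtorus. After this reduction is trivialized over $D$, the torus acts on $Y$ through the diagonal $G$.

\subsection{Poisson brackets}\label{ss:poisson}

We use Markman's construction \cite{Ma}. Over a finite type open substack of $\Bun_G$, and for $D'\geq D$ large, the bundles trivialized over $D'$ form a smooth variety $\mathcal Z$. Its cotangent spaces are $H^0(\ad(E)\otimes K_X(D'))$, and the moment map of $G_{D'}$ on $T^*\mathcal Z$ is $\theta\mapsto\theta|_{D'}$. Let $Q_0\subset Q$ be the inverse images of $\{1\}\subset H$ in $G_{D'}$. Over the chosen substack,
\begin{equation}\label{chart}
\bB=[\mathcal Z/Q],\qquad \bM=[\mu_Q^{-1}(0)/Q],\qquad \bN=[\mu_{Q_0}^{-1}(0)/G_{D'}] .
\end{equation}
Thus $\bM=T^*\bB$. Its fibre over $b\in\bB$ is a vector space of dimension $\dim\bB+\dim\Aut(b)$.

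Given two invariant functions on an open part of either zero fibre, lift them locally to $T^*\mathcal Z$, take their bracket, and restrict. By invariance the result does not depend on the lifts, and by reduction in stages it does not depend on $D'$. This defines Poisson brackets on $\bM$ and $\bN$, the second being that of \cite{Bo,Ma}. The same lifts compute both brackets, so $\bM\to\bN$ is Poisson. The brackets pass to good moduli spaces \cite{Al1}, whose functions are those of the stack.

\subsection{Semistability}

The stack $\bN^{ss}$ of semistable pairs has a quasi-projective good moduli space $\N$, constructed by geometric invariant theory \cite[\S2.8]{Sc}. Stable pairs are closed points of $\bN^{ss}$, they form the inverse image of an open subset of $\N$, and their automorphism groups are finite modulo $Z(G)$.

Let $\overline H$ be the image of $H$ in $G^n$. By the Borel--Tits theorem \cite[\S30.3]{Hu} there is a parabolic subgroup $\overline P\supset\overline H$ of $G^n$ with $R_u(\overline H)\subset R_u(\overline P)$. Fix one, and let $P$ be its inverse image in $G_D$. Then $R_u(H)\subset R_u(P)$. If $H_r\subset P_r$ are Levi factors, then
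$$
P/H=P_r\times^{H_r}\bigl(R_u(P)/R_u(H)\bigr),
$$
so $P/H$ is affine. Fix also an ample $(G/Z(G))^n$--linearized line bundle $\mathcal L$ on the flag variety $G_D/P$.

Let $\mathbf F\to\bN^{ss}$ be the bundle with fibres $E_D/P$; it inherits $\mathcal L$. We denote by $\psi\in E_D/P$ the image of a framing $\phi$, and by $T_\psi$ the tangent space of $E_D/P$ at $\psi$.

\begin{definition}
The triple $(E,\phi,\theta)$ is \emph{stable} if $(E,\theta)$ is stable. It is \emph{semistable} if $(E,\theta)$ is semistable and some section of a positive power of $\mathcal L$, defined on the inverse image in $\mathbf F$ of an open subset of $\N$, is nonzero at $(E,\theta,\psi)$.
\end{definition}

For reductive $H$ take $P=G_D$. The second condition is then empty, and we recover the definition of \cite{BLP2}.

\begin{proposition}\label{exist}
The stack $\bM^{ss}$ of semistable triples has a quasi-projective good moduli space $\M$, with a forgetful morphism $\varphi:\M\to\N$. The coarse moduli space $\M^s$ of stable triples is open in $\M$. If $g\geq1$ then $\M\neq\emptyset$.
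\end{proposition}

\begin{proof}
Geometric invariant theory over the affine open subsets of $\N$ gives the $\mathcal L$--semistable locus $\mathbf F^{ss}$ a good moduli space, projective over $\N$. The stack $\bM^{ss}$ is closed in a $P/H$--bundle over $\mathbf F^{ss}$. It is therefore affine and of finite type over $\mathbf F^{ss}$, which proves the first assertion.

Let $(E,\theta)$ be a closed point of $\bN^{ss}$. Taking invariants is exact, so every $\Aut(E,\theta)$--invariant section of $\mathcal L^k$ on $E_D/P$ extends over an affine neighbourhood in $\N$. For a stable pair this group acts through a finite quotient, so every $\psi$ is semistable. Thus $\M^s$ is the inverse image of the stable locus of $\N$.

For $g\geq2$ stable bundles exist, so $\M^s\neq\emptyset$. Let $g=1$. Semistable bundles exist, and at a polystable bundle $E$ with automorphism group $L$ we have $H^1(\ad(E))\cong\fl^*\cong\fl$. By Luna's slice theorem,
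\begin{equation}\label{luna}
\Bun_G^{ss}\ \text{ is \'etale locally of the form }\ [\fl/L].
\end{equation}
So a general $E$ is polystable, and $\Aut(E)^0$ is a torus. Multiplying the Weyl translates of a weight vector in $H^0(G_D/P,\mathcal L)$ gives a nonzero section invariant under a maximal torus of $G^n$. A further product over the components of $\Aut(E)$ gives an $\Aut(E)$--invariant one. Hence some $(E,\phi,0)$ is semistable.
\end{proof}

Let $\lambda$ be a one-parameter subgroup of $\Aut(E)$, with weight decomposition $\ad(E)=\bigoplus A_k$. We call $\lambda$ \emph{destabilizing} for $(E,\phi,\theta)$ if $\theta$ takes values in $A_{\geq0}$ and one of the following holds:
\begin{enumerate}
\item[(a)] $\deg A_{\geq0}>0$;
\item[(b)] all $A_k$ have degree zero, $\lambda$ fixes $\psi$, and its weights on $T_\psi$ are nonpositive and not all zero.
\end{enumerate}

\begin{lemma}\label{destab}
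A triple with a destabilizing one-parameter subgroup is not semistable.
\end{lemma}

\begin{proof}
The subbundle $A_{\geq0}$ is the adjoint bundle of a parabolic reduction. In case (a) this reduction violates the semistability of $(E,\theta)$.

In case (b) suppose that $(E,\theta)$ is semistable. The reduction has degree zero, so the associated graded pair $\lim_{t\to0}(E,\lambda(t)\theta)$ is semistable, with the same image in $\N$. Choose a maximal torus which fixes $\psi$ and contains $\lambda$, and let $\chi$ be its weight on $\mathcal L_\psi$. In terms of the Killing form, $\chi=2\sum(\chi,\alpha)\alpha$, summed over the weights $\alpha$ of $T_\psi$. All $(\chi,\alpha)$ are positive by ampleness, so $w=\langle\chi,\lambda\rangle<0$. A section $s$ of $\mathcal L^k$ satisfies
$$
s(E,\lambda(t)\theta,\psi)=t^{kw}s(E,\theta,\psi).
$$
The left side is regular at $t=0$. Hence $s(E,\theta,\psi)=0$.
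\end{proof}

\begin{lemma}\label{oneweight}
Let $\lambda$ be a one-parameter subgroup of $H$ with exactly one nonzero weight on $\g_D/\h$, counted with multiplicity. Then $\lambda$ acts trivially on $\mathfrak p/\h$.
\end{lemma}

\begin{proof}
Otherwise $\lambda$ acts trivially on $\g_D/\mathfrak p$. It then acts trivially on the dual space $\mathrm{Lie}\,R_u(\overline P)$, and so on $\mathrm{Lie}\,R_u(\overline H)$. Choose a Levi factor $H_r$ of $H$ containing $\lambda$. After a conjugation we may assume that $H_r\subset G^n$.

The nonzero weights of $\g^n/\h_r$ are those of $\g^n/\overline\h$, so there is at most one. Their sum is zero, since $G^n$ and $H_r$ are reductive, so there is none. Thus $\h_r$ contains all nonzero weight spaces of $\g^n$, and hence all simple ideals on which $\lambda$ acts nontrivially. It follows that $d\lambda\in[\h,\h]+Z(\g)^n$. So $d\lambda$ has trace zero on $\g_D/\h$, a contradiction.
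\end{proof}

\section{Local structure at a closed point}\label{s:local}

For a reductive group $L$ and a symplectic $L$--module $W$ with quadratic moment map $\mu_W$, put $W\red L=\operatorname{Spec}\C[\mu_W^{-1}(0)]^L$. The first part of the next proposition is a version of the symplectic slice theorem (compare \cite{Lo1,May}). We include a proof because the group $Q$ in \eqref{chart} is not reductive.

\begin{proposition}\label{slice}
Let $\mathbf U\subset\bM$ be a finite type open substack with good moduli space $U$. Let $(E,\phi,\theta)$ be a closed point of $\mathbf U$, with automorphism group $L$. Then the completion of $U$ at this point is Poisson isomorphic to the completion of $W\red L$ at $0$, for a symplectic $L$--module $W$. For any $x\in X$, its class in the representation ring is
\begin{equation}\label{class}
[W]=2[\fl]+(2g-2)[\ad(E)_x]+[T_\phi]+[T_\phi^*] .
\end{equation}
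If $g\geq1$, then $W\cong T^*(\fl\oplus V)$ with $V=\ad(E)_x^{\oplus(g-1)}\oplus T_\phi$.
\end{proposition}

\begin{proof}
The group $L$ is reductive \cite{Al1}. Represent the point by $a\in\mu_Q^{-1}(0)$. Choose an $L$--stable splitting $\mathfrak q=\fl\oplus\mathfrak r$, and write $\mu_Q=(\mu_\fl,\mu_{\mathfrak r})$. On the formal neighbourhood of $a$ in $T^*\mathcal Z$, choose an $L$--equivariant map $f$ to $\mathfrak r$ with $f(a)=0$ and $df(\xi a)=\xi$ for $\xi\in\mathfrak r$. The matrix of brackets $\{\mu_{\mathfrak r},f\}$ is invertible, and $\{\mu_{\mathfrak r},\mu_{\mathfrak r}\}$ vanishes at $a$. Hence
$$
\Sigma=\{f=0,\ \mu_{\mathfrak r}=0\}
$$
is smooth and symplectic, with tangent space $W\cong(\mathfrak qa)^\perp/\mathfrak qa$. The equivariant formal Darboux theorem identifies $(\Sigma,\mu_\fl)$ with the completion of $(W,\mu_W)$.

The locus $f=0$ is an $L$--stable transversal to the orbit $Qa$, and it meets $\mu_Q^{-1}(0)$ in the scheme $\Sigma\cap\mu_\fl^{-1}(0)$. So the infinitesimal neighbourhoods of our point in $\mathbf U$ are those of the origin in $[\mu_W^{-1}(0)/L]$. The completed local ring of a good moduli space is the inverse limit of the rings of functions on these neighbourhoods \cite{Al2}. This gives the isomorphism of completions.

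To compare brackets, let $I$ be the ideal of $\mu_Q^{-1}(0)$, and let $u$ lift an invariant function, so that $\{u,I\}\subset I$. After adding to $u$ a combination of the components of $\mu_{\mathfrak r}$, we also have $\{u,f\}\equiv0$ modulo $I$. Then $u$ commutes modulo $I$ with all the equations of $\Sigma$. Dirac's formula for the bracket of a symplectic submanifold shows that $\{u,v\}$ and $\{u|_\Sigma,v|_\Sigma\}$ agree on $\Sigma\cap\mu_\fl^{-1}(0)$ for every $v$.

Let $\tau=[T\mathcal Z]-[\mathfrak q]$, the tangent space being taken at the point under $a$. Then $[W]=\tau+\tau^*+2[\fl]$, and
$$
\tau=[H^1(\ad(E))]-[H^0(\ad(E))]+[T_\phi].
$$
Write $\ad(E)=\bigoplus_\rho\rho\otimes F_\rho$, summed over irreducible $L$--modules. The form $\sigma$ gives $F_{\rho^*}\cong F_\rho^*$, so $\chi(F_\rho)+\chi(F_{\rho^*})=(2-2g)\operatorname{rank}F_\rho$ by Riemann--Roch. This proves \eqref{class}.

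Finally, two invariant symplectic forms on one module are equivalent. Indeed, they differ by a self-adjoint equivariant automorphism, which has a square root that is a polynomial in it. This gives the last assertion.
\end{proof}

\section{Almost commuting schemes and their quotients}\label{s:linear}

For a reductive group $L$ and an $L$--module $V$, let $\Lambda\subset T^*(\fl\oplus V)$ be the zero fibre of the moment map. Its fibre over $p=(x,v)\in\fl\oplus V$ is $(\fl p)^\perp$, of dimension $\dim V+\dim\fl_p$. A covector $w\in V^*$ is the second component of a point of this fibre if and only if $w$ annihilates $\fl_xv$.

\subsection{Normality}

\begin{proposition}\label{shell}
Let $L\subset\mathrm{GL}(V)$ be connected and reductive, and assume that $\fl$ contains no semisimple endomorphism of rank one. Then $\Lambda$ is a normal complete intersection.
\end{proposition}

\begin{proof}
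For a toral subalgebra $\s\subset\fl$ put $\kappa(\s)=\codim V^\s$. Then $\s$ embeds in the diagonal matrices of size $\kappa(\s)$. By the hypothesis,
\begin{equation}\label{toral}
\kappa(\s)\geq\dim\s+1\qquad\text{if }\s\neq0 .
\end{equation}

Fix a Cartan subalgebra $\mathfrak t$, and consider the kernels of the roots and of the weights of $V$. For an intersection $\s$ of such kernels, let $\s^\circ$ be the complement in $\s$ of the smaller intersections. By the Jordan decomposition, $\fl$ is a finite union of sets $J=L(\s^\circ+e)$, with $e$ nilpotent and commuting with $\s$. The kernel $\fl_\xi\oplus V^\xi$ of $\xi\in\s^\circ+e$ does not depend on $\xi$. So the set $I_J=\{(\xi,p):\xi\in J,\ \xi p=0\}$ is irreducible. Since $\dim J\leq\dim\s+\dim\fl-\dim\fl_\xi$, we get
$$
\dim I_J\leq\dim\fl+\dim V-\delta,\qquad \delta:=\kappa(\s)-\dim\s+\operatorname{rank}(e|_{V^\s}).
$$
By \eqref{toral}, $\delta\geq1$ unless $J=\{0\}$.

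Put $d=\dim\fl+2\dim V$. Let $C\subset\fl\oplus V$ be an irreducible component of the locus where $\dim\fl_p=k$, for some $k\geq1$. Both $\Lambda|_C$ and $I_C=\{(\xi,p):p\in C,\ \xi p=0\}$ are vector bundles over $C$, and
$$
\dim\Lambda|_C=\dim I_C+\dim V\leq d-1 .
$$
Hence $\Lambda$ is a complete intersection of dimension $d$. It is smooth at every point whose stabilizer in $\fl$ is zero. By Serre's criterion, it remains to find such a point in $\Lambda|_C$ whenever $\dim\Lambda|_C=d-1$.

In that case $\overline{I_C}=\overline{I_J}$ for some $J$ with $\delta=1$, and $\overline C$ is the closure of $L(\fl_\xi\oplus V^\xi)$. Every point of $\fl_\xi\oplus V^\xi$ at which $\dim\fl_p$ is minimal lies in $C$. There are two cases.

\emph{Case 1: $\s\neq0$.} Then $\kappa(\s)=\dim\s+1$, and $e$ kills $V^\s$. By \eqref{toral}, no larger toral subalgebra kills $V^\s$. If $e$ were nonzero, an $\mathfrak{sl}_2$--triple through $e$ in the centralizer of $\s$ would kill $V^\s$, and its semisimple element would enlarge $\s$. So $e=0$. Take $x\in\mathfrak t$ regular and $v\in V^\s$ general. Then $\fl_p=\s$, which is minimal. A general $w\in(V^\s)^\perp$ annihilates $\mathfrak tv$, and no nonzero element of $\s$ kills it. This gives the required point.

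\emph{Case 2: $\s=0$ and $e$ has rank one.} Under an $\mathfrak{sl}_2$--triple $(e,h,f)$ we have $V=\C^2\oplus V_0$ with $V_0$ trivial. The $2$--eigenspace of $\ad h$ in $\mathfrak{gl}(V)$ is $\C e$. So $e$ is a root vector for any Cartan subalgebra containing $h$. Let $\mathfrak c$ be the kernel of its root; it centralizes the triple.

Let $u$ span the image of $e$. Take $x=s+e$ and $v=u+v_0$, with $s\in\mathfrak c$ and $v_0\in V_0$ general. Then $\fl_x=\mathfrak c\oplus\C e$. Suppose that $\zeta\in\mathfrak c$ and $\zeta v\in\C u$. Then $\zeta$ kills $v_0$, hence $V_0$, and it acts on $\C^2$ by a scalar $a$. If $a\neq0$, then $\zeta+ah$ is semisimple of rank one. So $\zeta=0$. It follows that $\fl_p=\C e$, which is minimal, and that $u\notin\fl_xv$. Choose $w$ annihilating $\fl_xv$ with $w(u)\neq0$. Then $ew\neq0$, which gives the required point.
\end{proof}

To remove the hypothesis we use two known results.
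\begin{enumerate}
\item[(A)] For $L=\mathrm{GL}(r,\C)$ and $V=\C^r$, the scheme $T^*(\fl\oplus V)\red L$ is isomorphic to $\mathrm{Sym}^r(\C^2)$ \cite[\S\S1--2]{GG}.
\item[(B)] For $L$ connected, the scheme $T^*\fl\red L$ is normal.
\end{enumerate}
Statement (B) was obtained in \cite{LNY} under an assumption on affine Hecke categories. It also follows from the theorem of Sempliner and Yang that the scheme of commuting pairs in $L$ is normal \cite{SY}. Indeed, the exponential identifies its completion at the identity with that of the commuting scheme of $\fl$, which is a cone. See Remark \ref{whereB} for the limited role of (B).

\begin{theorem}\label{normal}
For every reductive group $L$ and every $L$--module $V$, the scheme $T^*(\fl\oplus V)\red L$ is normal.
\end{theorem}

\begin{proof}
Finite quotients and products of normal varieties are normal. So we may assume that $L$ is connected, and we may replace it by an isogenous group acting on $V$. The kernel of $\fl\to\mathfrak{gl}(V)$ splits off a factor covered by (B). We may therefore assume that $\fl\subset\mathfrak{gl}(V)$.

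Suppose that $\fl$ contains a projection $\xi$ onto a line $\C u$. Write $V=V_1\oplus V'$ with $V_1$ irreducible and $\xi V'=0$, and put $V_0=V_1\cap\ker\xi$. The eigenvalues of $\ad\xi$ lie in $\{0,\pm1\}$. The eigenspaces $\fl_{\pm1}$ kill $V'$, and
$$
\fl_{-1}\subset\Hom(\C u,V_0),\qquad\fl_1\subset\Hom(V_0,\C u).
$$
By the Poincar\'e--Birkhoff--Witt theorem, $V_1=\C u+\fl_{-1}u$. So the first inclusion is an equality, and by duality so is the second. Hence $\fl=\mathfrak{gl}(V_1)\oplus\fl'$ with $\fl'\subset\mathfrak{gl}(V')$, and a factor covered by (A) splits off. After finitely many such steps Proposition \ref{shell} applies.
\end{proof}

\subsection{Singularities of the quotient}

\begin{proposition}\label{rational}
The variety $R=T^*(\fl\oplus V)\red L$ has rational Gorenstein singularities, and its Poisson bracket is nondegenerate on its smooth locus.
\end{proposition}

\begin{proof}
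We use the classical criterion of square integrability. Give $T^*(\fl\oplus V)$ a flat hyperk\"ahler structure invariant under a maximal compact subgroup $K\subset L$. Let $\Xi$ be the zero set of the hyperk\"ahler moment map. By the Kempf--Ness theorem, the quotient map $\rho:\Xi\to R$ identifies $R$ with $\Xi/K$.

The variety $R$ has finitely many orbit type strata, and they are Zariski locally closed. By \cite{DS} and \cite[Theorems 1.1 and 1.4]{May}, each stratum is hyperk\"ahler, its K\"ahler forms pull back under $\rho$ to the restrictions of the flat ones, and its holomorphic symplectic form induces the bracket of $R$. Being a normal cone, $R$ is irreducible, say of dimension $2d$. All strata have even dimension, so the complement of the dense stratum $R^\circ$ has codimension at least two. Therefore the symplectic form $\Omega$ of $R^\circ$ extends to a symplectic form on the smooth locus, and $\Omega^d$ generates the canonical sheaf of $R$.

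On $R^\circ$, the form $\Omega^d\wedge\overline\Omega{}^d$ is a constant multiple of $\omega^{2d}$, where $\omega$ is the K\"ahler form. Let $\Xi_t$ be the intersection of $\Xi$ with the open ball of radius $t$. Choose a semialgebraic section of $\rho$ over $\rho(\Xi_t)\cap R^\circ$. It is smooth off a set of measure zero. Its image is a bounded semialgebraic set of real dimension $4d$, and so has finite $4d$--dimensional volume. Since $\rho^*\omega$ is the restriction of a constant form, $\omega^{2d}$ has finite integral over $\rho(\Xi_t)\cap R^\circ$.

The open sets $\rho(\Xi_t)$ cover $R$. So the pullback of $\Omega^d$ to a resolution is locally square integrable, and hence has no poles. Thus $R$ has canonical singularities. These are rational \cite{El}, in particular Cohen--Macaulay, and $R$ is Gorenstein because its canonical sheaf is trivial.
\end{proof}

\section{Symplectic geometry of the semistable moduli space}\label{s:main}

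\subsection{Irreducibility}

We adapt the dimension count that Beilinson and Drinfeld use for $T^*\Bun_G$ in genus at least two \cite[\S2.10]{BD}. For a connected reductive group $M$, the stack of $M$--Higgs bundles with nilpotent Higgs field has dimension at most $(g-1)\dim M$ \cite{Gi,BD}. The proof of this, valid in every genus, is the case $D=0$ of the proof of Lemma \ref{nilp} below. In genus one the count allows extra components of $\bM$, and we have to show that they are unstable.

\begin{proposition}\label{irred}
If $g\geq1$, then $\bM^{ss}$ is irreducible.
\end{proposition}

\begin{proof}
Over a dense open substack of $\bB$ the stack $\bM$ is a vector bundle, so exactly one of its components dominates $\bB$. Let $\mathbf C$ be another component. We show that $\mathbf C$ does not meet $\bM^{ss}$, which is nonempty by Proposition \ref{exist}.

\emph{Step 1: a dimension count.} Since $\z$ acts trivially on $\mathcal Z$, \eqref{chart} gives $\dim\mathbf C\geq2\dim\bB+\dim\z$. Choose a locally closed substack $\mathbf S$, dense in the image of $\mathbf C$ in $\bB$, on which $k=\dim\Aut(b)$ is constant. The pairs $(b,\xi)$ with $b\in\mathbf S$ and $\xi\in\mathrm{Lie}\Aut(b)$ form an irreducible stack $\mathbf I$, and
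$$
\dim\mathbf I=\dim\mathbf S+k\geq\dim\mathbf C-\dim\bB\geq\dim\bB+\dim\z .
$$
In particular $k>\dim\z$, so a general $\xi$ is not in $\z$.

A Cartan subalgebra $\mathfrak t\subset\g$ has finitely many isotropy subalgebras on $Y$. Consider the intersections of these and of the root hyperplanes; they all contain $\z$. For $s\in\mathfrak t$ let $\s$ be the smallest such intersection containing $s$. Then $s$ and $\s$ have the same centralizer $M$ in $G$, and $Y^s=Y^\s$.

By the Jordan decomposition $\xi=s+e$, each pair $(b,\xi)$ comes from an element $s\in\s$, an $M$--bundle $E_M$, a nilpotent section $e$ of $\ad(E_M)$, and a framing $\phi$ fixed by $e$. In a trivialization of $E_M$ over $D$, the framing lies in a component $Y'$ of $Y^\s$. This component is smooth and stable under $M_D$. Multiplying $e$ by a nonzero holomorphic one-form shows that the pairs $(E_M,e)$ form a stack of dimension at most $(g-1)\dim M$.

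So the data $(s,E_M,e,\phi)$ form countably many irreducible stacks, each of dimension at most
\begin{equation}\label{bound}
\dim\s+(g-1)\dim M+\dim Y' .
\end{equation}
Their maps to the stack of all pairs $(b,\xi)$ are representable, and $\mathbf I$ lies in the closure of the image of one of them. Call it $\mathbf J$. Comparing dimensions gives
\begin{equation}\label{ineq}
(g-1)\dim(G/M)+\codim Y'\leq\dim(\s/\z).
\end{equation}

\emph{Step 2: the case $g\geq2$.} A central element fixing a point of $Y$ lies in $\h$, so $\s\cap Z(\g)=\z$. Hence $\dim(\s/\z)\leq\frac12\dim(G/M)$. By \eqref{ineq} we get $M=G$ and $\s=\z$, and $\mathbf J$ attains the bound \eqref{bound}. Moreover $e\neq0$ at its general point.

Take linearly independent one-forms $\eta_0,\eta_1$. On the locus $e\neq0$, the map $(E,e,t)\mapsto(E,e\otimes(\eta_0+t\eta_1))$ has finite fibres, because the divisors of the forms $\eta_0+t\eta_1$ are distinct. So the pairs $(E,e)$ with $e\neq0$ have dimension less than $(g-1)\dim G$. This is a contradiction, so no $\mathbf C$ exists.

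\smallskip
From now on $g=1$. In Steps 3 and 4 we assume that no simple factor of $G$ acts trivially on $Y$, so that the kernel of the action of $\g$ is $\z$. We show that a general point of $\mathbf C$ has a destabilizing one-parameter subgroup.

\emph{Step 3: the section $e$ vanishes.} A toral subalgebra $\s'\supset\z$ which fixes $Y'$ pointwise acts with kernel $\z$ on a normal space of $Y'$. So $\dim(\s'/\z)\leq\codim Y'$. Thus \eqref{ineq} is an equality, and $\s$ is maximal among such subalgebras. In particular no simple ideal of $\mathfrak m$ acts trivially on $Y'$. Also $\mathbf J$ attains the bound \eqref{bound}. So $(E_M,e)$ runs over an irreducible component of the nilpotent cone, and $e|_D$ lies in the ideal $\mathfrak k\subset\mathfrak m_D$ of elements acting trivially on $Y'$.

Suppose that $e$ has a nonzero component in a simple ideal $\mathfrak m_1$. The translations of $X$ preserve each component of the nilpotent cone. So we may assume that this component of $e$ vanishes at no point of $D$. Then $[(\mathfrak m_1)_D,\mathfrak k]$ is an ideal and an $\mathcal O_D$--submodule of $(\mathfrak m_1)_D$, with nonzero image in every fibre. By simplicity and Nakayama's lemma it equals $(\mathfrak m_1)_D$. Hence $\mathfrak m_1\subset\mathfrak k$, a contradiction.

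So $e=0$, and therefore $\s\neq\z$. A general point of $\mathbf S$ is given by a general $E_M$ of some topological type and a general $\phi\in Y'$.

\emph{Step 4: instability.} Let $S$ be the torus with Lie algebra $\s$. By the equality in \eqref{ineq}, its nonzero weights $\epsilon_1,\dots,\epsilon_r$ on $T_\phi$ are linearly independent, and $r\geq1$. Apply Lemma \ref{oneweight} to one-parameter subgroups on which only one $\epsilon_i$ is nonzero. It shows that $T_\phi\to T_\psi$ is an isomorphism on the nonzero weight spaces.

The connected centre $Z_0$ of $M$ fixes $\psi$. Indeed, a maximal torus of $G^n$ which contains $S$ and fixes $\psi$ is a maximal torus of $M^n$, and so contains $Z_0$. Decompose $\ad(E)=\bigoplus A_\gamma$ and $\theta=\sum\theta_\gamma$ under $Z_0$. A nonzero weight $\gamma$ is nonzero on $S$. So for $\gamma\neq0$ the polar part of $\theta_{-\gamma}$ is a linear form on $(T_\psi)_\gamma$, a space of dimension at most one. A general $E_M$ is semistable. Then $A_\gamma$ is semistable of slope $\langle\gamma,\lambda_0\rangle$, where $\lambda_0$ is a rational one-parameter subgroup of $Z_0$.

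We claim that $\theta_{-\gamma}=0$ if $\deg A_\gamma>0$. First, $H^0(A_\gamma)\to(T_\psi)_\gamma$ is onto for general $(E_M,\phi)$. This is an open condition, as $H^1(A_\gamma)=0$. If the target is nonzero, it is a quotient of one fibre $(A_\gamma)_x$ with $x\in D$. After translating $E_M$, some section of $A_\gamma$ is nonzero at $x$. The $M$--module $\g_\gamma$ is irreducible \cite{Ko}, so after moving $\phi$ by $M_D$ this section has nonzero image. Now the residue theorem shows that $\theta_{-\gamma}$ has no polar part. It is then a section of a semistable bundle of negative degree, which proves the claim.

If some $A_\gamma$ has nonzero degree, the claim shows that a positive multiple of $\lambda_0$ is destabilizing of type (a).

Suppose that all $A_\gamma$ have degree zero. Twisting $E_M$ by topologically trivial $Z_0$--bundles twists $A_\gamma$, for $\gamma\neq0$, by arbitrary line bundles of degree zero. Only finitely many such twists have sections. So $H^0(A_\gamma)=0$ for general $E_M$. Hence, for $\gamma\neq0$, the component $\theta_{-\gamma}$ vanishes unless $\gamma|_S$ is one of the $\epsilon_i$. A one-parameter subgroup of $S$ on which all $\epsilon_i$ are negative is then destabilizing of type (b).

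In both cases Lemma \ref{destab} shows that $\mathbf C$ does not meet the open substack $\bM^{ss}$.

\emph{Step 5: simple factors acting trivially.} Let $G_0$ be their product. The kernel of the action on $Y$ is normal in $G_D$, so $(G_0)_D\subset H$. Let $\bB_1$ be the stack of framed bundles for $G/G_0$ and $H/(G_0)_D$; Steps 3 and 4 apply to it. The isogeny $G\to G/G_0\times G_0^{\rm ad}$ induces an \'etale map $\bB\to\bB_1\times\Bun_{G_0^{\rm ad}}$. So $\mathbf C$ dominates a product $\mathbf C_1\times\mathbf C_0$ of components of the two cotangent stacks, and one of these does not dominate its base.

If it is $\mathbf C_1$, a multiple of the one-parameter subgroup of Step 4 lifts to $G$ and is destabilizing. Suppose it is $\mathbf C_0$. The commuting variety of a reductive Lie algebra is irreducible \cite{Ri}. By \eqref{luna}, every component of the cotangent stack over the semistable locus is therefore dominant. So the bundles occurring in $\mathbf C_0$ are unstable. Since $K_X$ is trivial, their Higgs fields preserve the Harder--Narasimhan reduction, and $(E,\theta)$ is unstable.
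\end{proof}

\subsection{The symplectic form and the Poisson map}

\begin{theorem}\label{main}
Let $g\geq1$, let $G$ be connected and reductive, let $D\neq0$ be effective, and let $H\subset G_D$ be any closed subgroup.
\begin{enumerate}
\item Let $U$ be a good moduli space of a finite type open substack of $\bM$. Then $U$ is normal, and in particular reduced. Its Poisson bracket comes from a symplectic form on the smooth locus, and $U$ has symplectic singularities.
\item The moduli space $\M$ is an irreducible normal quasi-projective variety with symplectic singularities, and $\varphi:\M\to\N$ is Poisson.
\item The open subset $\M^s$ is dense whenever it is nonempty, in particular for $g\geq2$. For $D$ reduced and $H=\prod H_x$, it is the symplectic orbifold $\M_{FH}(G)$ of \cite{BLP2}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{slice}, the completions of $U$ at closed points are Poisson isomorphic to completions of schemes $T^*(\fl\oplus V)\red L$. Normality, rational Gorenstein singularities, and nondegeneracy of the bracket on the smooth locus can all be checked on completions. So they hold for $U$ by Theorem \ref{normal} and Proposition \ref{rational}. A normal variety with rational Gorenstein singularities and a symplectic form on its smooth locus has symplectic singularities \cite[Theorem 6]{Nk}. This proves (1).

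Part (2) follows from (1), Propositions \ref{exist} and \ref{irred}, and Section \ref{ss:poisson}. Density of $\M^s$ follows from irreducibility. The form in \cite[Theorem 5.4]{BLP2} is $d\Psi$, where $\Psi$ pairs $\theta$ with the deformation of $(E,\phi)$ underlying a tangent vector. This $\Psi$ is the descent of the Liouville form of $T^*\mathcal Z$, so $d\Psi$ is our reduced form.
\end{proof}

\begin{remark}\label{whereB}
Statement (B) is trivial for a torus, and it is applied only to the kernel of $\fl$ on $V=\ad(E)_x^{\oplus(g-1)}\oplus T_\phi$. This kernel is central in $\g$ if $g\geq2$. It is also central if no simple factor of $G$ acts trivially on $Y$, because a torus acting trivially on $T_\phi$ acts trivially on $Y$. So \cite{LNY,SY} are needed only in genus one, when some simple factor of $G$ is left entirely unframed.
\end{remark}

\subsection{Genus zero}

\begin{proposition}\label{zero}
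Let $X=\mathbb P^1$, $D=0+\infty$ and $G=\mathrm{SL}(r+1,\C)$ with $r\geq3$. Let $H_0=\mathrm{SL}(r,\C)$ and $H_\infty=\mathrm S(\mathrm{GL}(r,\C)\times\C^*)$. Then $\M$ is not reduced.
\end{proposition}

\begin{proof}
Here $P=G_D$. Take the trivial bundle with the standard framings and $\theta=0$. The $G$--orbit of the framing is the graph of $G/H_0\to G/H_\infty$, so it is closed. Hence the triple is a closed point of $\bM^{ss}$, with $L=H_0$.

Formula \eqref{class} gives $[W]=2[\g/\h_\infty]$. So $W$ is the space of pairs $A\in\Hom(\C^2,\C^r)$, $A'\in\Hom(\C^r,\C^2)$, and $\mu_W$ is the trace-free part of $AA'$. On the zero set, $AA'$ is a scalar matrix of rank at most $2<r$, so it is zero. Thus $\operatorname{tr}(AA')$ is nilpotent on $W\red L$. It is nonzero there, because the quadrics in the ideal of $\mu_W^{-1}(0)$ form a copy of $\fl$, which has no invariants. Being homogeneous, it survives in the completion at $0$. Now apply Proposition \ref{slice}.
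\end{proof}

\section{The Hitchin system: spherical framings}\label{s:hitchin}

In this section $D$ is reduced, so $G_D=G^n$. Let $B\subset G$ be a Borel subgroup. The \emph{complexity} $c$ of $Y$ is the minimal codimension of a $B^n$--orbit, and $H$ is \emph{spherical} if $c=0$. For $H=\prod H_x$, the complexity is the sum of those of the spaces $G/H_x$.

Let $h_{FH}$ be the Hitchin map, on $\bM$ or on $\M$, which evaluates the basic invariant polynomials of $\g$ on $\theta$. Its components Poisson commute, since they do so on $\N$ \cite{Bo,Ma} and $\varphi$ is Poisson. The following lemma adds parameters to Ginzburg's isotropy argument \cite{Gi}.

\begin{lemma}\label{nilp}
Every fibre of $h_{FH}$ on $\bM$ has dimension at most $\dim\bB+c$.
\end{lemma}

\begin{proof}
By scaling $\theta$ to zero and by semicontinuity, it is enough to treat the fibre over $0$. Vinberg proved that every irreducible $B^n$--stable subvariety of $Y$ contains an orbit of codimension at most $c$ in it \cite{Vi}. By Rosenlicht's theorem and noetherian induction, some constructible subset $Y_0\subset Y$ of dimension at most $c$ meets every $B^n$--orbit.

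Let $\mathbf A$ be the smooth stack of $B$--bundles trivialized over $D$ which induce our topological type. For $y\in Y_0$, let $f_y:\mathbf A\to\bB$ send such a bundle to the induced $G$--bundle with framing $y$. Let $\mathbf L_y\subset T^*\bB$ be the set of covectors, at points $f_y(a)$, which annihilate the image of $(df_y)_a$. In each chart $T^*\mathcal Z$ this is a countable union of constructible sets on which the Liouville form vanishes. These sets are isotropic, so $\dim\mathbf L_y\leq\dim\bB$.

Let $\theta$ be nilpotent. Over the generic point of $X$ there is a reduction $E_B$ of $E$ such that $\theta$ takes values in the nilradical of $\ad(E_B)$. The reduction extends over $X$, since $G/B$ is projective. Trivialize $E_B$ over $D$ so that $\phi$ becomes a point $y\in Y_0$. The nilradical of $\mathfrak b$ is orthogonal to $\mathfrak b$, so $\theta$ annihilates the image of the tangent space $H^1(\ad(E_B)(-D))$ of $\mathbf A$. Thus the fibre over $0$ lies in $\bigcup_{y\in Y_0}\mathbf L_y$, which has dimension at most $\dim\bB+c$.
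\end{proof}

\begin{theorem}\label{hitchin}
Let $g\geq2$, let $D$ be reduced, and let $H\subset G^n$ be any closed subgroup. Write $\dim\M=2m$, so that $m=(g-1)\dim G+\dim Y+\dim\z$.
\begin{enumerate}
\item The image of $h_{FH}$ has dimension $m-c$, and every nonempty fibre in $\M^s$ has pure dimension $m+c$.
\item The components of $h_{FH}$ and the $H$--invariant rational functions of the residues generate a field of transcendence degree $m+c$. All its elements Poisson commute with $h_{FH}$.
\item The components of $h_{FH}$ form a completely integrable system, in the sense of Liouville, if and only if $H$ is spherical.
\end{enumerate}
\end{theorem}

\begin{proof}
Stable triples have automorphism groups of dimension $\dim\z$. This gives the value of $m$. It also shows, by Lemma \ref{nilp}, that the fibres in $\M^s$ have dimension at most $m+c$. So the image has dimension at least $m-c$.

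Put $H^+=H\cdot Z(G)$ and $Y^+=G^n/H^+$. Since $Z(G)\subset B^n$, the complexity of $Y^+$ is again $c$. Read in a trivialization over $D$ which lifts $\phi$, the residues of $\theta$ lie in $(\h^+)^\perp$, by the residue theorem. If $E$ is stable then $H^0(\ad(E))=Z(\g)$, so by Serre duality every element of $(\h^+)^\perp$ occurs. Taking residues therefore embeds the field
$$
\mathcal K=\C\bigl((\h^+)^\perp\bigr)^{H}=\C(T^*Y^+)^{G^n}
$$
in $\C(\M)$.

For the trivial framing group, the residue is the moment map of $G^n$, and $\M$ is obtained from that case by reduction by $H$. So the embedding preserves brackets up to sign. For the same reason, the $G^n$--invariant components of $h_{FH}$ commute with $\mathcal K$.

By a theorem of Knop, the Poisson bracket of $\C(T^*Y^+)^{G^n}$ has rank $2c$ (see \cite[\S7]{Kn} and \cite[\S8]{Tm}, where this rank is called the corank of $T^*Y^+$). So at a general point of $\M$, the span of the differentials of $\mathcal K$ contains a nondegenerate subspace $\Pi$ of dimension $2c$. The differentials of the components of $h_{FH}$ span an isotropic subspace $\Delta$ of $\Pi^\perp$. Hence $\dim\Delta\leq m-c$. The image therefore has dimension exactly $m-c$. As $\M$ is irreducible, every component of every fibre has dimension at least $m+c$. This proves (1), and (3) follows.

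The differentials of the field in (2) span a space lying between $\Delta\oplus\Pi$ and $\Delta^\perp$. Both have dimension $m+c$, which proves (2).
\end{proof}

\begin{remark}
For trivial $H$ we have $c=n\dim(G/B)$, and $m-c=(g-1)\dim G+n\dim B$ is the number of Hamiltonians found in \cite[\S7]{BLP2}. Parabolic subgroups give the known integrable case. Theorem \ref{hitchin} gives complete integrability as well when the $H_x$ are symmetric subgroups or maximal unipotent subgroups. We do not claim the theorem for non-reduced $D$ or for $g\leq1$.
\end{remark}

\end{document}
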